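# Dervan's alpha-invariant criterion from one hyperplane section

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Dervan's criterion for K-stability of a polarised variety. The proof takes place on the given test configuration and uses the hyperplane section of highest weight. It needs no flag ideals, no model dominating the product, no Hodge-index-type inequality and no theory of norms of test configurations. The same argument gives uniform K-stability and allows the nefness hypothesis to be weakened.

## 1. Introduction

Let $X$ be a normal complex projective variety of dimension $n\ge1$, and let $L$ be an ample line bundle. Put

$$
\mu=\frac{-K_X\cdot L^{n-1}}{L^n},\qquad c=\frac{n}{n+1}\,\mu .
$$

If $X$ is $\mathbb Q$-Gorenstein and log canonical (lc), its alpha invariant is

$$
\alpha=\alpha(X,L)=\inf_{m\ge1}\ \inf_{D\in|mL|}\operatorname{lct}\bigl(X,\tfrac1mD\bigr)\ \ge0 .
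$$

**Theorem 1** (Dervan [D1, Theorem 1.1]). *Let $X$ be $\mathbb Q$-Gorenstein and log canonical. If $\alpha>c$ and $-K_X-cL$ is nef, then $(X,L)$ is K-stable.*

### Previous proofs

For $L=-K_X$ the theorem is due to Odaka and Sano [OS]. It is the algebraic counterpart of Tian's criterion [T].

Dervan's proof follows theirs. It first applies Odaka's theorem [O] to replace a test configuration by the blow-up of a flag ideal on $X\times\mathbb P^1$. It then compares log canonical thresholds of several ideals and estimates mixed intersection numbers on the blow-up [D1, 3.7–3.10]. The polarisation on the blow-up is only relatively semiample, so strict positivity takes extra work: a polynomial identity, a perturbation of its coefficients and two negativity statements.

Later Dervan proved uniform K-stability under these hypotheses [D2, Theorem 1.9]. Boucksom, Hisamoto and Jonsson independently treated the case where $K_X$ and $L$ are proportional [BHJ, Corollary D]. Their argument adapts to Theorem 1, and it is the most economical earlier one that I know. It uses models dominating $X\times\mathbb P^1$, the description of central fibres by valuations on $X$, and a lower bound for the non-Archimedean entropy. In both papers, passing from the uniform inequality to K-stability uses the theorem that a nontrivial normal test configuration has positive norm.

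There are also proofs of special cases. For smooth $X$ there is an analytic approach [D3]. For $L=-K_X$ there are short deductions from the Fujita–Li valuative criterion [FO, BJ]. For general $L$, the analogue of that criterion only covers test configurations with irreducible central fibre [DL].

### What is new

We prove Theorem 1 without modifying the test configuration. Its polarisation therefore stays relatively ample, and two sign rules suffice:

* A component of the central fibre has positive degree, by ampleness.
* The orbit closure of an effective divisor on $X$ has nonpositive degree, once the highest weight is normalised to be zero.

The steps of the earlier proofs are replaced as follows.

| Earlier proofs | This proof |
|---|---|
| Pass to a flag ideal or a dominating model | Not needed |
| Bound $\alpha$ through thresholds of ideals or valuations on $X$ | Apply the definition of $\alpha$ to one coordinate hyperplane |
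| Estimate mixed intersection numbers | A monomial in variables of weight $\le0$ has weight $\le0$ |
| Obtain strictness from negativity lemmas or positivity of a norm | A basis element of a free $\mathbb C[t]$-module is not divisible by $t$ |

Section 2 derives the standard intersection formula from the definition. Section 3 is the proof. Section 4 gives two by-products that are not needed for Theorem 1.

Several ingredients are inherited. The intersection formula is due to Wang [W] and Odaka [O], and our derivation is the usual one (compare [BHJ, §3]). Its splitting into a discrepancy term and a nef term, and the product pair in Step 2, come from [OS, D1]. Weights of general members of a linear system appear in [LS, D2]. Ampleness on the central fibre is used to get strict inequalities in [LX, BHJ].

### Results used without proof

Besides basic facts about ampleness and coherent cohomology, we use two standard results.

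**(RR)** For a line bundle $M$ on a projective scheme $V$ of dimension $d$, we have $\chi(V,M^k)=(M^d)k^d/d!+O(k^{d-1})$. If $V$ is a normal variety, the coefficient of $k^{d-1}$ is $-(K_V\cdot M^{d-1})/(2(d-1)!)$. See [BHJ, Appendix A].

**(LC)** A pair is lc, meaning that every divisor over it has discrepancy $\ge-1$, if and only if its crepant pull-back to one log resolution has all coefficients $\le1$. See [KM, §2.3].

## 2. Test configurations in coordinates

As in [D1], a *test configuration* $(\mathcal X,\mathcal L)$ consists of a normal variety $\mathcal X$ with a $\mathbb C^*$-action, a flat projective equivariant morphism $t:\mathcal X\to\mathbb A^1$, and a relatively ample equivariant line bundle $\mathcal L$. The fibre over $1$ is $(X,L^r)$ for some $r\ge1$. Let $F$ be the scheme-theoretic fibre over $0$. For $k\gg0$, write the dimension and total weight of $H^0(F,\mathcal L^k)$ as

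$$
h(k)=a_0k^n+a_1k^{n-1}+\cdots,\qquad w(k)=b_0k^{n+1}+b_1k^n+\cdots .
$$

We use the usual sign convention, in which the function $t$ has weight $-1$. The Donaldson–Futaki invariant is

$$
\operatorname{DF}=\frac{b_0a_1-b_1a_0}{a_0^2}.
$$

We shall show that $\operatorname{DF}>0$ unless $\mathcal X$ is *trivial*, that is, equal to $X\times\mathbb A^1$ with trivial action on $X$. In particular $\operatorname{DF}>0$ whenever $\mathcal X$ is not almost trivial, which is the definition of K-stability in [D1].

Replacing $\mathcal L$ by a power does not change $\operatorname{DF}$, and replacing $L$ by a power does not change the hypotheses. So we assume that $\mathcal L$ is relatively very ample and $r=1$.

### Coordinates

Over $t\neq0$, the action identifies $(\mathcal X,\mathcal L)$ with $(X,L)\times\mathbb C^*$. The graded $\mathbb C[t]$-module $H^0(\mathcal X,\mathcal L)$ is finitely generated and torsion free. It therefore has a homogeneous basis

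$$
x_j=t^{m_j}s_j\qquad(0\le j\le\ell),
$$

where $s_0,\dots,s_\ell$ is a basis of $H^0(X,L)$. The section $x_j$ has weight $-m_j$.

Twisting the action on $\mathcal L$ by a character shifts all the $m_j$ equally. It adds a multiple of $kh(k)$ to $w(k)$, so it preserves $\operatorname{DF}$. We may thus assume

$$
0=m_0\le m_1\le\dots\le m_\ell .
$$

The $x_j$ embed $\mathcal X$ in $\mathbb P^\ell\times\mathbb A^1$ as the closure of the set of points

$$
\bigl([t^{m_0}s_0(p):\dots:t^{m_\ell}s_\ell(p)],\,t\bigr),\qquad p\in X,\ t\ne0 .
$$

If all the $m_j$ vanish, then $\mathcal X$ is trivial.

Glue $(\mathcal X,\mathcal L)$ to $(X,L)\times(\mathbb P^1\setminus\{0\})$. This gives a normal projective variety $Y\to\mathbb P^1$ with a line bundle that we still call $\mathcal L$. For a Weil divisor $W$ on $Y$, possibly with real coefficients, put

$$
\deg W=W\cdot\mathcal L^n .
$$

This number depends only on the linear equivalence class of $W$. Every component of $F$ has positive degree, because $\mathcal L|_F$ is ample.

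### Weights and degrees

For a closed subscheme $Z\subseteq X$, let $\overline Z\subseteq Y$ be the scheme-theoretic closure of $Z\times(\mathbb P^1\setminus\{0\})$. It is invariant and flat over $\mathbb P^1$.

**Lemma 2.**

(a) $2(L^n)\operatorname{DF}=\deg(K_{Y/\mathbb P^1}+c\mathcal L)$.

(b) $\deg\overline Z\le0$ *for every effective divisor $Z$ on $X$.*

*Proof.* Let $Z\subseteq X$ be a closed subscheme and let $k\gg0$. The direct image of $\mathcal L^k|_{\overline Z}$ on $\mathbb P^1$ is a vector bundle with fibre $H^0(\overline Z_0,\mathcal L^k)$ at $0$, and the higher direct images vanish. Over $\mathbb A^1$ this bundle has a homogeneous basis $t^{e_i}\sigma_i$, where the $\sigma_i$ form a basis of $H^0(Z,L^k)$. The $\sigma_i$ trivialise it away from $0$, so it is $\bigoplus_i\mathcal O(-e_i)$. Hence the total weight of $H^0(\overline Z_0,\mathcal L^k)$ is

$$
w_Z(k)=-\sum_i e_i=\chi(\overline Z,\mathcal L^k)-\chi(Z,L^k).\tag{1}
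$$

(a) Take $Z=X$. Since $K_{Y/\mathbb P^1}\sim K_Y+2F$ and $\deg F=L^n$, formula (1) and (RR) give

$$
b_0=\frac{\deg\mathcal L}{(n+1)!},\qquad b_1=-\frac{\deg K_{Y/\mathbb P^1}}{2\,n!},\qquad a_0=\frac{L^n}{n!},\qquad a_1=\frac{n\mu}{2}\,a_0 .
$$

Substitute these into the definition of $\operatorname{DF}$.

(b) By (1) and (RR), $w_Z(k)=(\deg\overline Z)\,k^n/n!+O(k^{n-1})$. For $k\gg0$, the space $H^0(\overline Z_0,\mathcal L^k)$ is spanned by monomials in the $x_j$. These have weight $\le0$, so $w_Z(k)\le0$. ∎

## 3. Proof of Theorem 1

Let $\mathcal X$ be nontrivial, and let $\rho:Y\dashrightarrow X$ be the rational map given by the first projection on $Y\setminus F$. Since $Y$ is normal and $X$ is projective, $\rho$ is a morphism outside a closed set of codimension at least two. So a $\mathbb Q$-Cartier divisor $D$ on $X$ has a pull-back $\rho^*D$, which is a Weil $\mathbb Q$-divisor on $Y$. Pull-back is linear, and it preserves effectivity and linear equivalence.

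Put $D_j=\operatorname{div}(s_j)\in|L|$. The section $x_0=s_0$ extends to $Y$. Define

$$
G=\rho^*D_0-\operatorname{div}(x_0),\qquad A=K_{Y/\mathbb P^1}-\rho^*K_X,
$$

where the canonical divisors of $Y$ and $X\times\mathbb P^1$ are defined by the same rational form. Both $G$ and $A$ are supported on $F$. With $N=-K_X-cL$, we have

$$
K_{Y/\mathbb P^1}+c\mathcal L\ \sim_{\mathbb Q}\ A-cG-\rho^*N.\tag{2}
$$

**Step 1: $0\le G\le\rho^*D_0$ and $G\ne0$.**

The upper bound holds by definition. Since $x_j/x_0=t^{m_j}s_j/s_0$, on $\mathcal X$ we have

$$
\operatorname{div}(x_j)=m_jF+\rho^*D_j-G\qquad\text{for all }j.\tag{3}
$$

On each component of $F$, some $x_j$ does not vanish identically. As $m_j\ge0$, formula (3) gives $G\ge0$.

Suppose $G=0$. By (3) and normality, $t^{-m_j}x_j$ is then a regular section on $\mathcal X$. A basis element of a free $\mathbb C[t]$-module is not divisible by $t$, so every $m_j$ is zero. This contradicts nontriviality.

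**Step 2: $A\ge\alpha G$.**

The pair $(X,\alpha D_0)$ is lc by the definition of $\alpha$. Let $(X',\Gamma)$ be its crepant pull-back to a log resolution. The divisor $\Gamma\times\mathbb P^1+X'\times\{0\}$ has simple normal crossing support and coefficients $\le1$. By (LC), the pair

$$
\bigl(X\times\mathbb P^1,\ \alpha D_0\times\mathbb P^1+X\times\{0\}\bigr)
$$

is lc. A component $E$ of $F$ is a divisor over $X\times\mathbb P^1$, and its discrepancy for this pair is

$$
\operatorname{ord}_E\bigl(A-\alpha\rho^*D_0-F\bigr)\ge-1 .
$$

Since $\operatorname{ord}_EF\ge1$, we get $\operatorname{ord}_EA\ge\alpha\operatorname{ord}_E\rho^*D_0\ge\alpha\operatorname{ord}_EG$.

**Step 3: $\deg\rho^*M\le0$ for every nef $\mathbb Q$-Cartier $\mathbb Q$-divisor $M$ on $X$.**

The class $M+\varepsilon L$ is ample for every rational $\varepsilon>0$, and $\deg\rho^*(\cdot)$ is linear. So it suffices to treat very ample $M$. On each component of $F$, choose a point where $\rho$ is defined. Then choose $Z\in|M|$ avoiding the images of these finitely many points. The divisor $\rho^*Z$ contains no component of $F$, so $\rho^*Z=\overline Z$. Now apply Lemma 2(b).

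**Conclusion.** By hypothesis $N$ is nef and $\alpha>c$. Components of $F$ have positive degree. Hence Lemma 2(a), formula (2) and the three steps give

$$
2(L^n)\operatorname{DF}=\deg(A-cG)-\deg\rho^*N\ \ge\ (\alpha-c)\deg G\ >\ 0.\tag{4}
$$

This proves Theorem 1. ∎

## 4. Two by-products

### Uniform K-stability

Inequality (4) already contains the untwisted case of [D2, Theorem 1.9]. In the normalisation of [DL, §2.2], the minimum norm of the test configuration is given by

$$
(L^n)\,\|(\mathcal X,\mathcal L)\|_m=\frac{\deg\mathcal L}{n+1}-\deg(\mathcal L-\rho^*L).
$$

Since $\mathcal L\sim\rho^*L-G$, the right side equals $(n\deg G+\deg\rho^*L)/(n+1)$. By Step 3 this is at most $\frac n{n+1}\deg G$. So (4) gives

$$
2\operatorname{DF}(\mathcal X,\mathcal L)\ \ge\ \Bigl(\frac{n+1}{n}\alpha-\mu\Bigr)\,\|(\mathcal X,\mathcal L)\|_m .
$$

Both sides are unchanged when $L$ and $\mathcal L$ are rescaled together. Thus $(X,L)$ is uniformly K-stable.

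### Weakening the nefness hypothesis

Lemma 2(b) applies to every effective divisor, whether or not it moves. This yields the following extension, which I have not seen in the literature. Theorem 1 is the case $\Delta=0$. The divisor $\Delta$ is auxiliary: both the constant $c$ and the conclusion refer to $(X,L)$ with no boundary.

**Theorem 3.** *Let $(X,L)$ be a normal polarised variety. Suppose there are an effective $\mathbb Q$-divisor $\Delta$ with $K_X+\Delta$ $\mathbb Q$-Cartier, and a nonnegative number $a>c$, such that:*

1. *$(X,\Delta+aD)$ is lc for every effective $\mathbb Q$-divisor $D\sim_{\mathbb Q}L$;*
2. *$N=-(K_X+\Delta)-cL$ is nef.*

*Then $(X,L)$ is K-stable.*

*Proof.* Take a nontrivial test configuration. Define $\overline\Delta$ by linearity and put $A=K_{Y/\mathbb P^1}+\overline\Delta-\rho^*(K_X+\Delta)$. This divisor is supported on $F$. Steps 1 and 3 are unchanged. Step 2, applied to $(X,\Delta+aD_0)$, gives $A\ge aG$. Formula (2) becomes

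$$
K_{Y/\mathbb P^1}+c\mathcal L\sim_{\mathbb Q}A-cG-\rho^*N-\overline\Delta .
$$

By Lemma 2(b), $\deg\overline\Delta\le0$. Hence $2(L^n)\operatorname{DF}\ge(a-c)\deg G>0$. ∎

**Corollary 4.** *Let $X$ be an lc Fano variety with $\alpha(X,-K_X)\ge1$. Then $(X,L)$ is K-stable for every ample $L$ such that $-K_X-cL$ is big.*

*Proof.* Here $c>0$. Bigness is an open condition, so there are a rational $a>c$ and an effective $\Delta\sim_{\mathbb Q}-K_X-aL$. For effective $D\sim_{\mathbb Q}L$ we have $\Delta+aD\sim_{\mathbb Q}-K_X$, so $(X,\Delta+aD)$ is lc. Also $N\sim_{\mathbb Q}(a-c)L$ is nef. Apply Theorem 3. ∎

**Example.** Let $X$ be a smooth del Pezzo surface of degree one with no cuspidal anticanonical curve. Then $\alpha(X,-K_X)=1$ by [C, Theorem 1.7]. Let $C$ be a $(-1)$-curve. The classes $L_\lambda=-K_X+(1-\lambda)C$ studied in [D1] are ample for rational $0<\lambda<4/3$, and they have

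$$
c=\frac{2(2-\lambda)}{3(2-\lambda^2)} .
$$

By Riemann–Roch there is an effective divisor $C'\sim-2K_X-C$. We have

$$
\begin{aligned}
-K_X-cL_\lambda&=(1-c)(-K_X)+c(\lambda-1)C\\
&\sim_{\mathbb Q}\bigl(1-c(3-2\lambda)\bigr)(-K_X)+c(1-\lambda)C' .
\end{aligned}
$$

This class is big if $\lambda\ge1$ and $c<1$, or if $\lambda\le1$ and $c(3-2\lambda)<1$. Corollary 4 therefore gives K-stability for

$$
0.622\approx1-\frac1{\sqrt7}<\lambda<\frac{1+\sqrt7}{3}\approx1.215 .
$$

The interval in [D1, Theorem 1.2] has endpoints $(10-\sqrt{10})/9\approx0.760$ and $\sqrt{10}-2\approx1.162$. The larger interval here requires no estimate of $\alpha(X,L_\lambda)$.

## References

[BHJ] S. Boucksom, T. Hisamoto, M. Jonsson, *Uniform K-stability, Duistermaat–Heckman measures and singularities of pairs*, Ann. Inst. Fourier 67 (2017), 743–841.

[BJ] H. Blum, M. Jonsson, *Thresholds, valuations, and K-stability*, Adv. Math. 365 (2020), 107062.

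[C] I. Cheltsov, *Log canonical thresholds of del Pezzo surfaces*, Geom. Funct. Anal. 18 (2008), 1118–1144.

[D1] R. Dervan, *Alpha invariants and K-stability for general polarisations of Fano varieties*, Int. Math. Res. Not. 2015, no. 16, 7162–7189; arXiv:1307.6527 (whose numbering we follow).

[D2] R. Dervan, *Uniform stability of twisted constant scalar curvature Kähler metrics*, Int. Math. Res. Not. 2016; arXiv:1412.0648.

[D3] R. Dervan, *Alpha invariants and coercivity of the Mabuchi functional on Fano manifolds*, arXiv:1412.1426.

[DL] R. Dervan, E. Legendre, *Valuative stability of polarised varieties*, Math. Ann. 385 (2023), 357–391.

[FO] K. Fujita, Y. Odaka, *On the K-stability of Fano varieties and anticanonical divisors*, Tohoku Math. J. 70 (2018); arXiv:1602.01305.

[KM] J. Kollár, S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge University Press, 1998.

[LS] M. Lejmi, G. Székelyhidi, *The J-flow and stability*, Adv. Math. 274 (2015), 404–431.

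[LX] C. Li, C. Xu, *Special test configuration and K-stability of Fano varieties*, Ann. of Math. 180 (2014), 197–232.

[O] Y. Odaka, *A generalization of the Ross–Thomas slope theory*, Osaka J. Math. 50 (2013), 171–185.

[OS] Y. Odaka, Y. Sano, *Alpha invariant and K-stability of $\mathbb Q$-Fano varieties*, Adv. Math. 229 (2012), 2818–2834.

[T] G. Tian, *On Kähler–Einstein metrics on certain Kähler manifolds with $C_1(M)>0$*, Invent. Math. 89 (1987), 225–246.

[W] X. Wang, *Height and GIT weight*, Math. Res. Lett. 19 (2012), 909–926.
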